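\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\rme}{\mathrm{E}}
\newcommand{\rmP}{\mathrm{P}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Iintv}[1]{\llbracket #1\rrbracket}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof for the maximum of the subcritical 2D polymer]
{A short proof of the law of large numbers for the maximum of the subcritical two dimensional Gaussian directed polymer}
\author{Claude}
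\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cosco, Nakajima and Zeitouni determined the leading order of the maximum, over a box of side $\sqrt N$, of the logarithm of the partition function of the subcritical Gaussian directed polymer in dimension two. We give a short proof of their theorem, whose only inputs are classical estimates for simple random walk. It rests on a martingale argument showing that a joint moment of $q=o(\log N)$ partition functions equals the product of the pairwise second moments, up to a factor $e^{o(q^2)}$.
\end{abstract}
\maketitle

\section{Introduction}
This paper contains a new proof of the main theorem of \cite{CNZ}, on the highest peak of the partition function of a planar directed polymer. All the polymer estimates that it needs, high moments included, are proved here. We first recall the setting.

\subsection{Model and background}
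The environment is a family $(\omega(n,x))_{n\geq1,x\in\Z^2}$ of independent standard Gaussian variables, with law $\P$ and expectation $\E$. The symbols $\rmP_x,\rme_x$ refer to a simple random walk $(S_n)$ on $\Z^2$ started at $x$, and $\rme_{\bx}$ refers to independent walks $S^1,\dots,S^q$ started at $\bx=(x_1,\dots,x_q)$. With $p_n(x):=\rmP_0(S_n=x)$ and $\hat\beta\in(0,1)$, put
\[
R_N:=\sum_{n=1}^N p_{2n}(0)\sim\frac{\log N}{\pi},\qquad \beta_N:=\frac{\hat\beta}{\sqrt{R_N}}.
\]
For $t\leq N$ the partition function is
\[
Z_t(x):=\rme_x\Big[e^{\sum_{n=1}^t\{\beta_N\omega(n,S_n)-\beta_N^2/2\}}\Big],
\]
and the field of interest is $\phi_N(x):=\sqrt{\log N}\,\log Z_N([x\sqrt N])$, $x\in\mathbb R^2$, where $[\cdot]$ is the coordinatewise integer part.

Caravenna, Sun and Zygouras proved that $\log Z_N(0)$ is asymptotically normal \cite{CSZ17}, and that $\phi_N$, once centered, converges as a distribution to a log-correlated Gaussian field \cite{CSZ20}. The first order of the maximum of $\phi_N$ was found by Cosco, Nakajima and Zeitouni \cite{CNZ}, who later used it to treat the critical window \cite{CNZ2}.

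Their proof, the only one we know of, relies on moments of $Z_N$ of order $q\asymp\sqrt{\log N}$, and these are the subject of separate papers. Moments of fixed order were computed in \cite{LZ,CZ1}. An upper bound for growing $q$ was obtained in \cite{CZ1} and brought to the required range in \cite{CN}, through an expansion in collision diagrams. The matching lower bound was proved in \cite{CZ2} by Poisson approximation, and Liu and Xie \cite{LX} have recently deduced it from a Gaussian convexity inequality.

\subsection{Main results}
Write $\phi_N^*:=\sup_{x\in[-1,1]^2}\phi_N(x)$. The following is \cite[Theorem 1.1]{CNZ}.

\begin{thm}\label{thm:main}
Let $\hat\beta\in(0,1)$. As $N\to\infty$,
\[
\frac{\phi_N^*}{\log N}\longrightarrow\bar\sigma^*:=\sqrt2\int_0^1\sqrt{\frac{\hat\beta^2}{1-\hat\beta^2u}}\,\mathrm du\qquad\text{in probability.}
\]
\end{thm}

As explained in \cite{CNZ}, the constant $\bar\sigma^*$ is that of a branching process whose variance decreases along the generations \cite{BK,FZ}. We derive Theorem \ref{thm:main} from a single moment estimate.

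\begin{thm}\label{thm:mom}
Let $\hat\beta\in(0,1)$ and $2\leq q=q(N)=o(\log N)$. Uniformly in $t\leq N$ and $x_1,\dots,x_q\in\Z^2$,
\[
\log\E\Big[\prod_{i=1}^qZ_t(x_i)\Big]=\sum_{1\leq i<j\leq q}\log\E\big[Z_t(x_i)Z_t(x_j)\big]+o(q^2).
\]
\end{thm}

This replaces the upper bound of \cite{CN} and the lower bound of \cite{CZ2}, which concern $q=O(\sqrt{\log N})$. (The former also covers non-Gaussian weights and the quasi-critical regime, which we do not consider.) The moments are known to be much larger once $q$ exceeds a large multiple of $\log N$, see \cite{CZ2}. The finer question of when the pairwise collision times are asymptotically independent is studied by Liu \cite{Liu}, who finds a threshold at $q\asymp(\log N)^{1/3}$. The same scale appears in \eqref{eq:Gamma} below.

\subsection{Notation}
We set $L:=\log N$, $\Iintv{a,b}:=[a,b]\cap\Z$, $\Lambda_\rho:=[-\rho,\rho]^2\cap\Z^2$ and $\jb{x}:=1+|x|$. A point of $\Z^2$ is even or odd according to the sum of its coordinates. The norm of $\ell^m(\Z^2)$ is $\|\cdot\|_m$, and $\kF_t$ is generated by the environment up to time $t$. We always take $N$ large, with the other parameters ($\hat\beta$, and $\gamma,M,r,\dots$ below) held fixed. Constants $c,C>0$ may depend on these parameters, but not on $N$, $q$, times or positions.

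For integers $s\leq t$ and $f:\Z^2\to[0,\infty)$, let
\[
T_{s,t}f(x):=\rme_x\Big[e^{\sum_{n=1}^{t-s}\{\beta_N\omega(s+n,S_n)-\beta_N^2/2\}}f(S_{t-s})\Big].
\]
Then $Z_t=T_{0,t}1$ and $T_{s,t}T_{t,t'}=T_{s,t'}$. Integrating out the environment gives
\begin{equation}\label{eq:replica}
\E\Big[\prod_{i=1}^qT_{s,s+t}f(x_i)\Big]=\rme_{\bx}\Big[e^{\beta_N^2\Psi_t}\prod_{i=1}^qf(S^i_t)\Big],\qquad
\Psi_t:=\sum_{i<j}\sum_{n=1}^t\one_{S^i_n=S^j_n}.
\end{equation}
We need to vary $\hat\beta^2$, and use the letter $\gamma\in(0,1)$ for this purpose. For $u\geq0$ and $v\in[0,1]$, define
\[
H^\gamma_t(z):=\rme_{(z,0)}\big[e^{\gamma\Psi_t/R_N}\big],\qquad
\lambda^2_{u,v}(\gamma):=\log\frac{1-\gamma(u\wedge v)}{1-\gamma v}.
\]

Finally, given an integer $M\geq3$, let $t_0:=0$ and, for $k\in\Iintv{1,M}$,
\[
t_k:=\lfloor N^{k/M}\rfloor,\qquad n_k:=t_k-t_{k-1}\sim N^{k/M},\qquad\lambda_k(\gamma):=\lambda_{(k-1)/M,k/M}(\gamma).
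\]
Since $\lambda_k(\gamma)^2=\int_{(k-1)/M}^{k/M}\frac{\gamma\,\mathrm du}{1-\gamma u}$, the numbers $\lambda_k(\gamma)$ increase with $k$, they are $O(M^{-1/2})$, and
\begin{equation}\label{eq:riemann}
\lim_{M\to\infty}\sqrt{\frac2M}\sum_{k=1}^M\lambda_k(\gamma)=\sqrt2\int_0^1\sqrt{\frac{\gamma}{1-\gamma u}}\,\mathrm du .
\end{equation}

\subsection{Outline of the proof}
Theorem \ref{thm:mom} is proved in Section \ref{sec:prelim}. Each pair of walks carries a martingale, the conditional expectation of its own factor in $e^{\beta_N^2\Psi_t}$. We multiply these martingales together. Disjoint pairs are independent, so the drift of the product comes from pairs that share a walk (Lemma \ref{lem:product}). It is thus controlled by a sum over triples of walks, and each triple costs only $O(1/L)$ (Lemma \ref{lem:triple}). The total $O(q^3/L)$ is negligible with respect to $q^2$.

For the upper bound (Section \ref{sec:upper}), we regard $Z_N$ as the image of the constant function under the $M$ independent operators $T_{t_{k-1},t_k}$, and we estimate each of them between two suitable norms, using the inequalities of H\"older and Young. For the lower bound (Section \ref{sec:lower}), we build a high point one scale at a time. A large box contains about $N^{1/M}$ independent candidates from the previous scale, and one of them receives a large increment at the next scale.

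Besides the moment estimates of \cite{CN,CZ2}, this dispenses with the following parts of \cite{CNZ}: the barrier event and its variational problem, the pointwise control of the polymer endpoint measure, the point-to-point moment bounds, the lower tail estimate of \cite{CSZ20}, the joint moments across scales, and the two-point estimate for the second moment method.

Several ideas are borrowed. From \cite{CNZ} we keep the time scales $N^{k/M}$ (see also \cite{CD}), the exponents $q_k$, the grouping of walks into packs with spread out starting points, the confinement of paths to create independence, and the omission of the last scales in the lower bound. Optimizing scale by scale is the usual strategy for decreasing variances \cite{BK,FZ}. The product of two-body solutions is a probabilistic version of Jastrow's trial function \cite{Jas}; for the three-body terms that such products generate, see \cite{HHLT}. Lemma \ref{lem:product} follows the proof of Janson's inequality by Boppana and Spencer \cite{BS}. Lemma \ref{lem:triple} is Khas'minskii's argument \cite{Kha} with a power weight, in the spirit of \cite{DFT}, and the averaging over permutations in Section \ref{sec:proofmom} is Hoeffding's \cite{Hoe}.

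\section{Preliminaries}\label{sec:prelim}
In this section $\gamma\in(0,1)$ is fixed and $b:=\gamma/R_N$. The random walk estimates \eqref{eq:gauss}--\eqref{eq:power} are collected in Appendix \ref{app}.

\subsection{Two walks}
The first part of the next lemma is classical, and goes back to \cite{ET}.

\begin{lem}\label{lem:two}
Write $H_t=H_t^\gamma$.
\begin{enumerate}
\item[(i)] If $z$ is odd, then $H_t(z)=1$. Uniformly in even $z$ and $t\in\Iintv{1,N}$,
\[
\log H_t(z)=\lambda^2_{u,v}(\gamma)+o(1),\qquad\text{where }N^u=1+|z|^2,\ N^v=t.
\]
In particular, $1\leq H_t\leq C$.
\item[(ii)] Let $F_t(z):=e^{b\one_{z=0}}H_t(z)$. If $t\in\Iintv{0,N}$ and $|z'-z|_1=2$, then
\[
|F_t(z')-F_t(z)|\leq\frac{C}{L\jb{z}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa:=e^b-1\sim\pi\gamma/L$. For two walks, $S^1_n-S^2_n$ is distributed as a simple random walk at time $2n$, and $e^{b\Psi_t}=1+\kappa\sum_{n=1}^t\one_{S_n^1=S_n^2}e^{b(\Psi_t-\Psi_n)}$. Hence
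\begin{equation}\label{eq:renewal}
H_t(z)=1+\kappa\sum_{n=1}^tp_{2n}(z)H_{t-n}(0),
\end{equation}
which equals $1$ for odd $z$. Let $z$ be even and $G_t(z):=\sum_{n=1}^tp_{2n}(z)$. As $H_t$ increases with $t$,
\begin{equation}\label{eq:sandwich}
1+\kappa G_{\lfloor t/2\rfloor}(z)H_{\lfloor t/2\rfloor}(0)\leq H_t(z)\leq1+\kappa G_t(z)H_t(0).
\end{equation}
By \eqref{eq:green}, $\kappa G_{\lfloor t/2^j\rfloor}(z)=\gamma(v-u)_++o(1)$ for each fixed $j\geq0$. Take first $z=0$. The right inequality gives $H_t(0)\leq(1-\gamma v)^{-1}+o(1)$, and $J$ iterations of the left one give $H_t(0)\geq\sum_{j=0}^J(\gamma v)^j-o(1)$. Thus $H_t(0)$, and likewise $H_{\lfloor t/2\rfloor}(0)$, equals $(1-\gamma v)^{-1}+o(1)$. Inserting this in \eqref{eq:sandwich} yields $H_t(z)=1+\gamma(v-u)_+/(1-\gamma v)+o(1)$, which is (i).

By \eqref{eq:renewal}, $F_t(z)=1+\kappa\sum_{n=0}^tp_{2n}(z)H_{t-n}(0)$. So (ii) follows from (i) and \eqref{eq:grad}.
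\end{proof}

\subsection{Technical lemmas}
Below, $\sum_{(i,j,k)}$ runs over ordered triples of distinct elements of $\Iintv{1,q}$.

\begin{lem}\label{lem:product}
Let $\xi_1,\dots,\xi_q$ be independent. For each pair $e=\{i,j\}$, let $X_e$ be a function of $(\xi_i,\xi_j)$ with $\rme X_e=0$ and $|X_e|\leq a_e\leq1/(8q)$, where $a_e=a_{ij}$ is a constant. Then
\[
\Big|\log\rme\prod_e(1+X_e)\Big|\leq2\sum_{(i,j,k)}a_{ij}a_{ik}.
\]
\end{lem}

\begin{proof}
Order the pairs and insert them one at a time. Given $e$, write $\prod_{f<e}(1+X_f)=UV$, where $U$ collects the pairs $f$ disjoint from $e$ and $V$ the others. Let $s_e\leq1/4$ be the sum of $a_f$ over the pairs in $V$. Then $1-s_e\leq V\leq\exp(s_e)$, so $|V-1|\leq2s_eV$. Since $X_e$ is centered and independent of $U>0$,
\[
\big|\rme[X_eUV]\big|=\big|\rme[X_eU(V-1)]\big|\leq2a_es_e\,\rme[UV].
\]
Inserting the factor $1+X_e$ therefore changes the logarithm of the expectation by at most $4a_es_e$. Finally, $\sum_ea_es_e=\frac12\sum_{(i,j,k)}a_{ij}a_{ik}$.
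\end{proof}

For three distinct walks, define
\[
Y_{ijk}:=\sum_{n=0}^{N-1}\frac1{\jb{S^i_n-S^j_n}\jb{S^i_n-S^k_n}}.
\]

\begin{lem}\label{lem:triple}
There is $c_0>0$ such that $\rme_{\bx}[e^{c_0Y_{123}}]\leq N$ for all $\bx\in(\Z^2)^3$.
\end{lem}

\begin{proof}
For $n\geq0$, let $V_n:=\jb{S^1_n-S^2_n}^{-1}\jb{S^1_n-S^3_n}^{-1}$ and $w_n:=\jb{S^1_n-S^2_n}^{-1/2}$. We apply \eqref{eq:power} twice: with $\alpha=1$ to $S^3$, conditionally on $S^1$ and $S^2$, and then with $\alpha=3/2$ to $S^1-S^2$. This gives, for all $\bx$,
\[
\sum_{n\geq0}\rme_{\bx}[V_nw_n]\leq C\sum_{n\geq0}(n+1)^{-1/2}\big(n+\jb{x_1-x_2}^2\big)^{-3/4}\leq C_0\jb{x_1-x_2}^{-1/2}=C_0w_0 .
\]
By the Markov property and induction on $m$,
\[
\sum_{0\leq i_1\leq\dots\leq i_m}\rme_{\bx}[V_{i_1}\cdots V_{i_m}w_{i_m}]\leq C_0^mw_0 .
\]
The distance between two walks changes by at most $2$ per step, so $w_n\geq w_0/\sqrt{2N+1}$ for $n\leq N$. Consequently $\rme_{\bx}[Y_{123}^m]\leq m!\,C_0^m\sqrt{2N+1}$. With $c_0:=1/(2C_0)$ we get $\rme_{\bx}[e^{c_0Y_{123}}]\leq2\sqrt{2N+1}\leq N$.
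\end{proof}

\subsection{Proof of Theorem \ref{thm:mom}}\label{sec:proofmom}
Let $\Sigma(\gamma):=\sum_{i<j}\log H_t^\gamma(x_i-x_j)$. By \eqref{eq:replica}, the theorem says that for every $\gamma\in(0,1)$,
\begin{equation}\label{eq:mom}
\log\rme_{\bx}\big[e^{b\Psi_t}\big]=\Sigma(\gamma)+o(q^2).
\end{equation}
We may assume $q\geq3$. Set $\Gamma:=L^{-2}\sum_{(i,j,k)}Y_{ijk}$.

\smallskip
\emph{Step 1: the product of the pair martingales.} Let $(\kG_n)$ be the filtration of the walks. For $e=\{i,j\}$ with $i<j$, put $D^e_n:=S^i_n-S^j_n$ and $\Psi^e_n:=\sum_{l=1}^n\one_{D_l^e=0}$, and consider the martingale
\[
\kM^e_n:=\rme_{\bx}\big[e^{b\Psi^e_t}\,\big|\,\kG_n\big]=e^{b\Psi^e_n}H^\gamma_{t-n}(D^e_n),\qquad n\in\Iintv{0,t}.
\]
For $n<t$ we have $\kM^e_{n+1}=e^{b\Psi^e_n}F_{t-n-1}(D^e_{n+1})$, whence
\[
X_e:=\frac{\kM^e_{n+1}}{\kM^e_n}-1=\frac{F_{t-n-1}(D^e_{n+1})}{\rme_{\bx}[F_{t-n-1}(D^e_{n+1})\,|\,\kG_n]}-1 .
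\]
Given $\kG_n$, this is a centered function of the next steps of $S^i$ and $S^j$. Since $F_{t-n-1}\geq1$, Lemma \ref{lem:two}(ii) gives $|X_e|\leq C/(L\jb{D^e_n})$, which is below $1/(8q)$ because $q=o(L)$. Let $\kM_n:=\prod_e\kM^e_n$. By Lemma \ref{lem:product}, $\rme_{\bx}[\kM_{n+1}|\kG_n]=e^{\varepsilon_n}\kM_n$ with
\[
|\varepsilon_n|\leq\frac C{L^2}\sum_{(i,j,k)}\frac1{\jb{S^i_n-S^j_n}\jb{S^i_n-S^k_n}} .
\]
The process $\kM_n\exp(-\sum_{l<n}\varepsilon_l)$ is a martingale, $\kM_0=e^{\Sigma(\gamma)}$ and $\kM_t=e^{b\Psi_t}$. Hence, for some constant $K_\gamma$,
\begin{equation}\label{eq:twosided}
\rme_{\bx}\big[e^{b\Psi_t-K_\gamma\Gamma}\big]\leq e^{\Sigma(\gamma)}\leq\rme_{\bx}\big[e^{b\Psi_t+K_\gamma\Gamma}\big].
\end{equation}

\smallskip
\emph{Step 2: the triples are negligible.} Let $m:=\lfloor q/3\rfloor$ and $\theta:=q(q-1)(q-2)/m\leq3q^2$. Then $\Gamma$ is the average, over all permutations $\tau$ of $\Iintv{1,q}$, of
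\[
\frac\theta{L^2}\sum_{l=1}^mY_{\tau(3l-2),\tau(3l-1),\tau(3l)},
\]
and the $m$ terms of this sum are independent. For any fixed $K>0$ we have $K\theta/L^2\leq c_0$ when $N$ is large. So Jensen's inequality, used twice, and Lemma \ref{lem:triple} give
\begin{equation}\label{eq:Gamma}
\log\rme_{\bx}\big[e^{K\Gamma}\big]\leq m\,\frac{K\theta}{c_0L^2}\,\log N\leq\frac{Kq^3}{c_0L}=o(q^2).
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Fix a small $\eta>0$, and let $\gamma_\pm:=(1\pm\eta)\gamma$ and $K:=\max(K_{\gamma_+},K_{\gamma_-})$. H\"older's inequality and \eqref{eq:twosided}, applied with $\gamma_\pm$ in place of $\gamma$, show that
\begin{align*}
\rme_{\bx}\big[e^{b\Psi_t}\big]^{1+\eta}&\leq\rme_{\bx}\big[e^{(1+\eta)b\Psi_t-K\Gamma}\big]\,\rme_{\bx}\big[e^{K\Gamma/\eta}\big]^{\eta}\leq e^{\Sigma(\gamma_+)}\,\rme_{\bx}\big[e^{K\Gamma/\eta}\big]^{\eta},\\
e^{\Sigma(\gamma_-)}&\leq\rme_{\bx}\big[e^{(1-\eta)b\Psi_t+K\Gamma}\big]\leq\rme_{\bx}\big[e^{b\Psi_t}\big]^{1-\eta}\,\rme_{\bx}\big[e^{K\Gamma/\eta}\big]^{\eta}.
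\end{align*}
By \eqref{eq:Gamma},
\[
\frac{\Sigma(\gamma_-)}{1-\eta}-o(q^2)\leq\log\rme_{\bx}\big[e^{b\Psi_t}\big]\leq\frac{\Sigma(\gamma_+)}{1+\eta}+o(q^2).
\]
The function $\lambda^2_{u,v}(\cdot)$ is bounded and Lipschitz near $\gamma$, uniformly in $u,v$. By Lemma \ref{lem:two}(i), both sides are therefore within $(C\eta+o(1))q^2$ of $\Sigma(\gamma)$, with $C$ independent of $\eta$. Letting $\eta\to0$ proves \eqref{eq:mom}.\qed

\subsection{Packs with random starting points}
Let $\nu$ be a probability measure on $\Z^2$ and $q=rm$. We denote by $\rme_{\nu,r}$ the expectation for $q$ walks arranged in $m$ packs of size $r$: each pack picks a point according to $\nu$, independently of the others, and its $r$ walks start there and move independently.

\begin{cor}\label{cor:packs}
Fix $r\geq1$ and $0\leq u<v\leq1$. If $q=rm\leq C\sqrt L$, $t\leq N^v$ and $\max\nu\leq CN^{-u}$, then, uniformly in $q,t,\nu$,
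\[
\log\rme_{\nu,r}\big[e^{b\Psi_t}\big]\leq\tfrac12\lambda^2_{u,v}(\gamma)\,q^2+o(L).
\]
\end{cor}

\begin{proof}
For $u=0$ this is immediate from \eqref{eq:mom} and Lemma \ref{lem:two}(i). Otherwise, fix $\varepsilon\in(0,u)$ and let $J$ be the number of packs that start within distance $N^{(u-\varepsilon)/2}$ of an earlier pack. At most $rq(1+J)$ pairs of walks start within that distance of each other. Thus \eqref{eq:mom} and Lemma \ref{lem:two}(i) give, conditionally on the starting points $\bx$,
\[
\log\rme_{\bx}\big[e^{b\Psi_t}\big]\leq\tfrac12\lambda^2_{u-\varepsilon,v}(\gamma)\,q^2+Cq(1+J)+o(L).
\]
Given the earlier packs, a pack is counted in $J$ with probability at most $CmN^{-\varepsilon}$. As $q=O(\sqrt L)$, it follows that $\rme_{\nu,r}[e^{CqJ}]\leq(1+CmN^{-\varepsilon}e^{Cq})^m\to1$. Now let $\varepsilon\to0$.
\end{proof}

\section{Upper bound}\label{sec:upper}
Fix $M$, and an integer $r\geq2$ so large that $\gamma:=\hat\beta^2r/(r-1)<1$. In this section $\lambda_k=\lambda_k(\gamma)$. We will show that
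\begin{equation}\label{eq:UB}
\E\Big[\max_{x\in\Lambda_{2\sqrt N}}Z_N(x)\Big]\leq\exp\Big(\Big(\sqrt{\frac2M}\sum_{k=1}^M\lambda_k+o(1)\Big)\sqrt L\Big).
\end{equation}
The upper bound in Theorem \ref{thm:main} then follows from Markov's inequality and \eqref{eq:riemann}, on letting $M\to\infty$ and $r\to\infty$.

\subsection{A norm for each scale}
For $k\in\Iintv{1,M}$, let $q_k$ be the least multiple of $r$ that is at least $\sqrt{2L/M}/\lambda_k$, and let $q_{M+1}:=q_M$. Because $\lambda_k$ increases, $q_1\geq q_2\geq\dots\geq q_{M+1}$. Put $s_0:=0$ and $s_k:=\lfloor n_k/2\rfloor$. For finitely supported $f\geq0$, define
\[
\kN_k(f):=\big\|p_{s_k}*f^r\big\|_{q_{k+1}/r}^{1/r},\qquad k\in\Iintv{0,M}.
\]
This is the $\ell^{q_{k+1}}$ norm of a local $r$-th power mean of $f$ at distance $\sqrt{s_k}$. In particular, $\kN_0(f)=\|f\|_{q_1}\geq\max f$.

\begin{prop}\label{prop:step}
For $k\in\Iintv{1,M}$, uniformly in deterministic finitely supported $f\geq0$,
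\[
\E\big[\kN_{k-1}(T_{t_{k-1},t_k}f)\big]\leq\exp\Big(\frac{\lambda_k^2q_k}2+\frac{kL}M\Big(\frac1{q_k}-\frac1{q_{k+1}}\Big)+o(\sqrt L)\Big)\,\kN_k(f).
\]
\end{prop}

\begin{proof}
Abbreviate $T=T_{t_{k-1},t_k}$, $n=n_k$, $q=q_k$, $m=q/r$ and $g=p_n*f^r$. Fix $x\in\Z^2$ and let $\nu:=p_{s_{k-1}}(\cdot-x)$, so that $\max\nu\leq CN^{-(k-1)/M}$ by \eqref{eq:gauss}. By \eqref{eq:replica} and H\"older's inequality,
\begin{align*}
\E\Big[\Big(\sum_y\nu(y)\,Tf(y)^r\Big)^m\Big]&=\rme_{\nu,r}\Big[e^{\beta_N^2\Psi_n}\prod_{i=1}^qf(S^i_n)\Big]\\
&\leq\rme_{\nu,r}\big[e^{\gamma\Psi_n/R_N}\big]^{1-1/r}\,\rme_{\nu,r}\Big[\prod_{i=1}^qf(S^i_n)^r\Big]^{1/r}.
\end{align*}
The first factor is at most $e^{\lambda_k^2q^2/2+o(L)}$, by Corollary \ref{cor:packs}. The second equals $(\sum_y\nu(y)g(y)^r)^{m/r}$, which is at most $\sum_y\nu(y)g(y)^m$ because $m\geq r$. Summing over $x$, we find
\[
\E\big[\kN_{k-1}(Tf)^q\big]\leq e^{\lambda_k^2q^2/2+o(L)}\,\|g\|_m^m,
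\]
and so, by Jensen's inequality, $\E[\kN_{k-1}(Tf)]\leq e^{\lambda_k^2q/2+o(\sqrt L)}\|g\|_m^{1/r}$.

For a probability measure $p$ and $1\leq m'\leq m$, Young's inequality gives $\|p*h\|_m\leq(\max p)^{1/m'-1/m}\|h\|_{m'}$. We apply it to $g=p_{n-s_k}*(p_{s_k}*f^r)$, with $m'=q_{k+1}/r$. Using \eqref{eq:gauss} again,
\[
\|g\|_m^{1/r}\leq\big(CN^{-k/M}\big)^{1/q_{k+1}-1/q_k}\,\kN_k(f),
\]
and the proposition follows.
\end{proof}

\subsection{Proof of \eqref{eq:UB}}
Let $f_M$ be the indicator of $\Lambda_{L\sqrt N}$, and let $f_{k-1}:=T_{t_{k-1},t_k}f_k$ for $k=M,\dots,1$. Then $f_0\leq Z_N$, and by \eqref{eq:gauss},
\[
\E\Big[\sum_{x\in\Lambda_{2\sqrt N}}\big(Z_N(x)-f_0(x)\big)\Big]\leq CNe^{-cL^2}\to0 .
\]
It is thus enough to bound $\E[\kN_0(f_0)]$. We have $\kN_M(f_M)\leq|\Lambda_{L\sqrt N}|^{1/q_M}=e^{L/q_M+o(\sqrt L)}$. Since $f_k$ is independent of $T_{t_{k-1},t_k}$, Proposition \ref{prop:step} can be applied $M$ times, and gives
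\begin{align*}
\log\E[\kN_0(f_0)]&\leq\frac L{q_M}+\sum_{k=1}^M\Big\{\frac{\lambda_k^2q_k}2+\frac{kL}M\Big(\frac1{q_k}-\frac1{q_{k+1}}\Big)\Big\}+o(\sqrt L)\\
&=\sum_{k=1}^M\Big\{\frac{\lambda_k^2q_k}2+\frac L{Mq_k}\Big\}+o(\sqrt L).
\end{align*}
By the choice of $q_k$, the $k$-th term of the last sum is $\lambda_k\sqrt{2L/M}+O(1)$.\qed

\section{Lower bound}\label{sec:lower}
From now on $\gamma=\hat\beta^2$ and $\lambda_k=\lambda_k(\hat\beta^2)$. Fix $M$ and $0<a<\sqrt{2/M}$, and set, for $k\geq0$,
\[
\rho_k:=LN^{k/(2M)},\qquad\alpha_k:=\sum_{j=1}^k\big(a\lambda_j\sqrt L-1\big).
\]
We will show that
\begin{equation}\label{eq:LB}
\lim_{N\to\infty}\P\Big(\max_{x\in\Lambda_{\sqrt N/2}}\log Z_N(x)\geq\alpha_{M-2}-1\Big)=1 .
\end{equation}
In view of \eqref{eq:riemann}, the lower bound in Theorem \ref{thm:main} follows on letting $a\uparrow\sqrt{2/M}$ and then $M\to\infty$.

\subsection{The upper tail at one scale}
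The next lemma assumes nothing on how the starting measure is spread inside its box. For this reason we never need to estimate the polymer endpoint measure.

\begin{lem}\label{lem:tail}
Let $k\in\Iintv{1,M}$, let $\mu$ be a probability measure carried by points of $\Lambda_{\rho_{k-1}}$ of a single parity, and let $W:=\sum_y\mu(y)Z_{n_k}(y)$. Then, uniformly in $\mu$,
\[
\P\big(\log W\geq a\lambda_k\sqrt L\big)\geq N^{-a^2/2-o(1)}.
\]
\end{lem}

\begin{proof}
We smooth $\mu$ by integrating out the beginning of the environment. With $s:=\lfloor N^{(k-1)/M}\rfloor$ and $\nu:=\mu*p_s$, let
\[
\overline W:=\E\big[W\,\big|\,\omega(n,\cdot),\,n>s\big]=\sum_y\nu(y)\,T_{s,n_k}1(y).
\]
The measure $\nu$ lives on a single parity class. By \eqref{eq:gauss}, it satisfies $\max\nu\leq CN^{-(k-1)/M}$ and $\nu(\Lambda_{2\rho_{k-1}})\geq1/2$. We claim that for integers $q=O(\sqrt L)$,
\begin{equation}\label{eq:Wbar}
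\E\big[\overline W^q\big]=\rme_{\nu,1}\big[e^{\beta_N^2\Psi_{n_k-s}}\big]=e^{\lambda_k^2q^2/2+o(L)}.
\end{equation}
The upper bound is Corollary \ref{cor:packs}. For the lower bound, all $q$ walks start in $\Lambda_{2\rho_{k-1}}$ with probability at least $2^{-q}$. In that case each pair contributes at least $\lambda_k^2-o(1)$ to \eqref{eq:mom}, by Lemma \ref{lem:two}(i).

Next we run the standard G\"artner--Ellis argument on $X:=\log\overline W/(\lambda_k\sqrt L)$. Since $\E[\overline W^q]^{1/q}$ is monotone in real $q>0$, \eqref{eq:Wbar} implies that $\E[N^{\theta X}]=N^{\theta^2/2+o(1)}$ for each fixed $\theta>0$. Fix $\delta>0$, and let $\theta:=a+2\delta$ and $A:=\{X\geq\theta-\delta\}$. Distinguishing the cases $X<\theta-\delta$, $X>\theta+\delta$ and $|X-\theta|\leq\delta$, we see that
\[
N^{\theta X}\leq N^{(\theta-\delta)X+\delta(\theta-\delta)}+N^{(\theta+\delta)X-\delta(\theta+\delta)}+N^{\theta(\theta+\delta)}\one_A .
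\]
The first two terms on the right have expectation $N^{(\theta^2-\delta^2)/2+o(1)}$, which is negligible compared with that of the left side. Hence
\begin{equation}\label{eq:PA}
\P(A)\geq N^{-\theta^2/2-\theta\delta-o(1)}.
\end{equation}

It remains to return to $W$. Let $h:=e^{a\lambda_k\sqrt L}$. On $A$ we have $\overline W\geq h+1$, so
\[
(h+1)\P(A)\leq\E[\overline W\one_A]=\E[W\one_A]\leq h\P(A)+\E[W\one_{W\geq h}].
\]
Take $q:=\lfloor\sqrt L\rfloor$. By convexity, \eqref{eq:mom} and Lemma \ref{lem:two}(i), $\E[W^q]\leq\E[Z_{n_k}(0)^q]\leq e^{Cq^2}$. H\"older's inequality now gives
\[
\P(A)\leq\E[W\one_{W\geq h}]\leq e^{Cq}\,\P(W\geq h)^{1-1/q}.
\]
Combine this with \eqref{eq:PA} and let $\delta\to0$.
\end{proof}

\subsection{Induction on scales}
Let $\widetilde Z_k(x)$ be the part of $Z_{t_k}(x)$ that comes from paths satisfying
\[
S_n\in x+\Lambda_{\rho_j}\qquad\text{for all }j\in\Iintv{1,k}\text{ and }t_{j-1}<n\leq t_j ,
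\]
so that $\widetilde Z_0=1$. Let $\mu_k^x(y)$ be the proportion of $\widetilde Z_k(x)$ that comes from paths with $S_{t_k}=y$. These quantities are $\kF_{t_k}$-measurable and involve only the environment above $x+\Lambda_{\rho_k}$. The probability measure $\mu^x_k$ is carried by points of that box of a single parity.

\begin{prop}\label{prop:induction}
For every $k\in\Iintv{0,M}$,
\[
\lim_{N\to\infty}\P\Big(\max_{x\in\Lambda_{\rho_{k+1}}}\log\widetilde Z_k(x)\geq\alpha_k\Big)=1 .
\]
\end{prop}

\begin{proof}
The case $k=0$ is trivial. Assume the claim for $k-1$, and let $x_*$ be the first maximizer of $\widetilde Z_{k-1}$ in $\Lambda_{\rho_k}$, in lexicographic order. It is $\kF_{t_{k-1}}$-measurable. By the Markov property,
\[
\frac{\widetilde Z_k(x_*)}{\widetilde Z_{k-1}(x_*)}=\sum_y\mu^{x_*}_{k-1}(y)\,T_{t_{k-1},t_k}1(y)-\Delta,
\]
where $\Delta\geq0$ is the contribution of the paths that leave $x_*+\Lambda_{\rho_k}$. Condition on $\kF_{t_{k-1}}$. Lemma \ref{lem:tail} applies to the sum, after a shift in space and time. By \eqref{eq:gauss}, $\Delta$ has conditional mean at most $Ce^{-cL^2}$, so it exceeds $1/2$ with conditional probability at most $Ce^{-cL^2}$. The logarithm of the ratio is therefore at least $a\lambda_k\sqrt L-1$ with conditional probability at least $N^{-a^2/2-o(1)}$. Together with the induction hypothesis, this gives
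\[
\P\Big(\max_{x\in\Lambda_{\rho_k}}\log\widetilde Z_k(x)\geq\alpha_k\Big)\geq N^{-a^2/2-o(1)}.
\]
This event depends only on the environment above $\Lambda_{2\rho_k}$. The box $\Lambda_{\rho_{k+1}}$ contains at least $cN^{1/M}$ disjoint translates of $\Lambda_{2\rho_k}$, and the corresponding translated events are independent. The probability that none of them occurs is at most $\exp(-N^{1/M-a^2/2-o(1)})$, which tends to $0$ since $a^2/2<1/M$.
\end{proof}

\subsection{Proof of \eqref{eq:LB}}
Fix an integer $J\geq2$. Since $\rho_{M-1}=o(\sqrt N)$, we can place $J$ translates of $\Lambda_{\rho_{M-1}}$ inside $\Lambda_{\sqrt N/2}$, at mutual distances at least $\sqrt N/(2J)$. Let $x_j$ be the first maximizer of $\widetilde Z_{M-2}$ in the $j$-th of them. By Proposition \ref{prop:induction}, with probability tending to $1$ we have $\log\widetilde Z_{M-2}(x_j)\geq\alpha_{M-2}$ for all $j$. Moreover,
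\[
Z_N(x_j)\geq\widetilde Z_{M-2}(x_j)\,W_j,\qquad W_j:=\sum_y\mu^{x_j}_{M-2}(y)\,T_{t_{M-2},N}1(y).
\]
Condition on $\kF_{t_{M-2}}$. Each $W_j$ has mean $1$. By \eqref{eq:replica} and Lemma \ref{lem:two}(i), it has variance at most $C$, with $C$ independent of $J$. The same lemma shows that the covariance of $W_i$ and $W_j$ is $o(1)$ for $i\neq j$, because the supports of the two measures are at distance at least $\sqrt N/(4J)$. Chebyshev's inequality, applied to $J^{-1}\sum_jW_j$, yields
\[
\P\Big(\max_jW_j<\frac12\Big)\leq\frac{4C}J+o(1).
\]
Since $J$ is arbitrary, \eqref{eq:LB} follows, and Theorem \ref{thm:main} is proved.\qed

\appendix
\section{Estimates for simple random walk}\label{app}
We have used the standard Gaussian bounds
\begin{equation}\label{eq:gauss}
p_n(z)\leq\frac C{n+1}\,e^{-c|z|^2/(n+1)},\qquad\rmP_0\Big(\max_{j\leq n}|S_j|>\ell\sqrt n\Big)\leq Ce^{-c\ell^2}\quad(\ell>0),
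\end{equation}
and three further facts, whose short derivations we include.

\begin{lem}
Uniformly in $t\geq1$, $n\geq0$ and $x,z,z'\in\Z^2$,
\begin{align}
\sum_{j=1}^tp_{2j}(z)&=\frac1\pi\Big(\log\frac t{1+|z|^2}\Big)_++O(1)&&\text{if $z$ is even},\label{eq:green}\\
\sum_{j\geq0}|p_j(z')-p_j(z)|&\leq\frac C{\jb z}&&\text{if }|z'-z|_1=2,\label{eq:grad}\\
\rme_x\big[\jb{S_n}^{-\alpha}\big]&\leq C\big(n+\jb x^2\big)^{-\alpha/2}&&\text{if }\alpha\in\{1,3/2\}.\label{eq:power}
\end{align}
\end{lem}

\begin{proof}
The local limit theorem \cite[Theorem 1.2.1]{Law} states that $p_{2j}(z)=(\pi j)^{-1}e^{-|z|^2/(2j)}+O(j^{-2})$, uniformly in even $z$. Summing over $j$ gives \eqref{eq:green}.

Next, $p_j(z)=g_j(z_1+z_2)\,g_j(z_1-z_2)$, where $g_j$ is the kernel of the simple random walk on $\Z$. From the binomial formula for $g_j$,
\[
g_j(k)\leq\frac{C}{\sqrt{j+1}}\,e^{-ck^2/(j+1)},\qquad g_j(k-1)-g_j(k+1)=\frac{2k}{j+1}\,g_{j+1}(k).
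\]
When $|z'-z|_1=2$, each of $z_1\pm z_2$ changes by $0$ or $\pm2$. Hence $|p_j(z')-p_j(z)|\leq C(j+1)^{-3/2}e^{-c|z|^2/(j+1)}$, and summing over $j$ gives \eqref{eq:grad}.

For \eqref{eq:power}, let $d:=(n+\jb x^2)^{1/2}$. The event $\jb{S_n}\geq d/2$ contributes at most $Cd^{-\alpha}$. If $\jb y<d/2$, then either $n\geq d^2/4$ or $|y-x|\geq d/3$, and in both cases $p_n(y-x)\leq Cd^{-2}$ by \eqref{eq:gauss}. Such points contribute at most $Cd^{-2}\sum_{\jb y<d/2}\jb y^{-\alpha}\leq Cd^{-\alpha}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} R. Boppana and J. Spencer, A useful elementary correlation inequality, \emph{J. Combin. Theory Ser. A} 50 (1989), 305--307.

\bibitem{BK} A. Bovier and I. Kurkova, Derrida's generalized random energy models 2: models with continuous hierarchies, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 40 (2004), 481--495.

\bibitem{CSZ17} F. Caravenna, R. Sun and N. Zygouras, Universality in marginally relevant disordered systems, \emph{Ann. Appl. Probab.} 27 (2017), 3050--3112.

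\bibitem{CSZ20} F. Caravenna, R. Sun and N. Zygouras, The two-dimensional KPZ equation in the entire subcritical regime, \emph{Ann. Probab.} 48 (2020), 1086--1127.

\bibitem{CD} C. Cosco and A. Donadini, On the central limit theorem for the log-partition function of 2D directed polymers, arXiv:2402.14647.

\bibitem{CN} C. Cosco and S. Nakajima, High moments of 2d directed polymers up to quasi-criticality, arXiv:2503.17232.

\bibitem{CNZ} C. Cosco, S. Nakajima and O. Zeitouni, The maximum of the two dimensional Gaussian directed polymer in the subcritical regime, arXiv:2503.17236.

\bibitem{CNZ2} C. Cosco, S. Nakajima and O. Zeitouni, Maximum of the two-dimensional directed polymer in the critical window, arXiv:2610.41989.

\bibitem{CZ1} C. Cosco and O. Zeitouni, Moments of partition functions of 2D Gaussian polymers in the weak disorder regime -- I, \emph{Comm. Math. Phys.} 403 (2023), 417--450.

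\bibitem{CZ2} C. Cosco and O. Zeitouni, Moments of partition functions of 2D Gaussian polymers in the weak disorder regime -- II, \emph{Electron. J. Probab.} 29 (2024), 1--26.

\bibitem{DFT} G. F. Dell'Antonio, R. Figari and A. Teta, Hamiltonians for systems of $N$ particles interacting through point interactions, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 60 (1994), 253--290.

\bibitem{ET} P. Erd\H{o}s and S. J. Taylor, Some problems concerning the structure of random walk paths, \emph{Acta Math. Acad. Sci. Hungar.} 11 (1960), 137--162.

\bibitem{FZ} M. Fang and O. Zeitouni, Slowdown for time inhomogeneous branching Brownian motion, \emph{J. Stat. Phys.} 149 (2012), 1--9.

\bibitem{Hoe} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HHLT} M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, Many-particle Hardy inequalities, \emph{J. London Math. Soc.} 77 (2008), 99--114.

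\bibitem{Jas} R. Jastrow, Many-body problem with strong forces, \emph{Phys. Rev.} 98 (1955), 1479--1484.

\bibitem{Kha} R. Z. Khas'minskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, \emph{Theory Probab. Appl.} 4 (1959), 309--318.

\bibitem{Law} G. F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, Boston, 1991.

\bibitem{Liu} Z. Liu, Independence threshold for collision times of many planar random walks, arXiv:2609.21937.

\bibitem{LX} Z. Liu and Z. Xie, Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC, arXiv:2609.12820.

\bibitem{LZ} D. Lygkonis and N. Zygouras, Moments of the 2D directed polymer in the subcritical regime and a generalisation of the Erd\H{o}s--Taylor theorem, \emph{Comm. Math. Phys.} 401 (2023), 2483--2520.

\end{thebibliography}
\end{document}
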